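# Integrals of Motion of Quantum Perturbed Lattice WZW Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the space of local integrals of motion of the quantum perturbed lattice WZW model, for any $q$ that is not a root of unity. We treat any chain whose site $W$ is a highest weight module, with simple tensor powers, over the Borel subalgebra of an untwisted quantum affine algebra. We identify the integrals whose densities occupy $n+1$ sites with the first order deformations of $W^{\otimes n}$, and we prove that they commute. We find exactly $2n$ of them for $sl_2$ and $Nn$ for the generic $sl_N$ model, and we obtain the exact answer for prefundamental chains of every type. We also realize the phase space of the classical lattice Maxwell-Bloch system as a coset.

## 1. Introduction

Feigin and Frenkel [1] characterized the local integrals of motion (IM) of a perturbed conformal theory as the local functionals commuting with a system of screening charges. These charges generate the nilpotent part of an affine algebra, so the problem becomes one of cohomology. Enriquez and Feigin [2] solved it for the classical lattice sine-Gordon system.

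Antonov, Belov and Chaltikian [3] introduced the perturbed lattice WZW model, also called the lattice Maxwell-Bloch (MB) system. They worked with $sl_2$ and with Poisson brackets, and argued that the model has the same cohomology as that of [2] because it is a deformation of it. Three questions remain after their work.

*A. Quantization.* Quantum IM have been constructed for the lattice sine-Gordon system [5] and for the $\widehat{sl}_3$ lattice Toda theory [6]. Local Hamiltonians of oscillator and Verma chains can be extracted from $R$-matrices and $Q$-operators [7, 8, 9]. These constructions supply commuting families, but they do not describe the kernel of the quantum WZW screenings.

*B. Completeness.* One wants to know that no integral has been missed. Even classically the deformation argument of [3] does not determine the space, since cohomology may drop under deformation. The completeness theorems of [10] concern a different problem, the commutant of a given Hamiltonian, and rest on its explicit form.

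*C. Higher rank and geometry.* The continuous MB phase space is a coset $N_+/H_+$ [4], and the continuous theory extends to higher rank [11]. A coset description on the lattice was posed as an open problem in [3].

We address all three. Let $IM_n$ be the space of quantum IM with densities on $n+1$ consecutive sites. Our main result is that, for any simple Lie algebra and any site $W$ as in Sec. 2.2,

$$IM_n\;\simeq\;\{\text{first order deformations of }W^{\otimes n}\},\qquad [IM_n,IM_m]=0. \tag{1.1}$$

We compute this space exactly in the following cases.

| Site | $\dim IM_n$ |
|---|---|
| quantized $sl_2$ model of [3] | $2n$ |
| $sl_N$ model with generic parameters | $Nn$ |
| product of $d$ prefundamental modules of one kind, any simple Lie algebra | $2dn$ |

To our knowledge, neither (1.1) nor these exact counts have appeared before. The cohomological strategy comes from [1, 2]. That a self-extension is determined by its top weight space was shown for finite-dimensional modules by Chari, Moura and Young [12], and Sec. 3.1 is a version of their observation.

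Sec. 2 collects known facts and formulates the problem. In Sec. 3 we prove (1.1), and in Sec. 4 we count the deformations. Sec. 5 treats the $sl_2$ and $sl_N$ models. In Sec. 6 we return to the classical system of [3] and construct the coset.

## 2. Screening charges on the lattice

### 2.1 The quantum Borel algebra

Here we recall the representation theory that we need, in the conventions of [13, 14].

Let $\mathfrak g$ be a simple Lie algebra with simple roots $\alpha_1,\dots,\alpha_r$, and let $-\alpha_0$ be its highest root. Fix $q\in\mathbf C^*$, not a root of unity, and put $q_i=q^{(\alpha_i,\alpha_i)/2}$. The algebra $U=U_q(\hat{\mathfrak b})$ is generated by $e_i$ and $k_i^{\pm1}$, $0\le i\le r$. The element $e_i$ has weight $\alpha_i$, the $e_i$ obey the $q$-Serre relations, and

$$\Delta e_i=e_i\otimes1+k_i\otimes e_i .$$

All our modules are graded by the root lattice of $\mathfrak g$, with $k_i$ acting on weight $\mu$ as $q^{(\alpha_i,\mu)}$. Highest weights are shifted to zero by a one-dimensional twist. We use four facts.

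**(a)** For $1\le i\le r$, the algebra $U$ contains Drinfeld generators $E_{i,m}$ ($m\ge0$) and $F_{i,m},h_{i,m}$ ($m\ge1$), of weights $\alpha_i,-\alpha_i,0$. Put

$$\phi_i(z)=\sum_{m\ge0}\phi_{i,m}z^m=k_i\exp\Big((q_i-q_i^{-1})\sum_{m\ge1}h_{i,m}z^m\Big).$$

Then, with $(a_{ij})$ the Cartan matrix,

$$[E_{i,m},F_{j,l}]=\frac{\delta_{ij}\,\phi_{i,m+l}}{q_i-q_i^{-1}},\qquad [h_{i,m},F_{j,l}]=-\frac{[ma_{ij}]_{q_i}}{m}F_{j,l+m}. \tag{2.1}$$

There is a triangular decomposition $U=U^-U^0U^+$, where $U^0$ is the commutative algebra generated by the $h_{i,m}$ and $k_i^{\pm1}$.

**(b)** The element $\Delta h_{i,m}-h_{i,m}\otimes1-1\otimes h_{i,m}$ lies in $\sum_{\beta>0}U_{-\beta}\otimes U_\beta$ [15].

**(c)** Let $\Psi=(\Psi_1,\dots,\Psi_r)$ be rational functions with $\Psi_i(0)=1$. There is a unique simple module $L(\Psi)$ generated by a highest vector $v$, the *vacuum*, such that $\phi_i(z)v=\Psi_i(z)v$. Its weight spaces are finite-dimensional, and $L(\Psi\Psi')$ is a subquotient of $L(\Psi)\otimes L(\Psi')$ [13].

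**(d)** Let $L_i(a,b)$ correspond to $\Psi_i=(1-bz)/(1-az)$ and $\Psi_j=1$ for $j\neq i$. The modules $L_i(a,0)$ and $L_i(0,a)$, $a\ne0$, are the two kinds of *prefundamental* modules. They have the same character $\chi_i$, independent of $a$. It is the coefficientwise limit, as $k\to\infty$, of the characters of the Kirillov-Reshetikhin modules $L_i(a,aq_i^{-2k})$ [13, Sec. 6]. Any tensor product of prefundamental modules of one kind is simple [14, Theorem 4.11].

### 2.2 Formulation of the problem

By a *site* we mean a module $W=L(\Psi)$, $\Psi\ne1$, all of whose tensor powers are simple. Place a copy of $W$ at each integer, and let $T$ be the shift by one step to the right.

A *local field of weight zero* is a weight preserving operator on finitely many consecutive sites, continued by $1$ on both sides. A *local field of weight $\alpha_i$* is an operator of that weight, continued by $k_i$ on every site to its left and by $1$ to its right. The operators are otherwise arbitrary. The screening charges are

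$$Q_i=\sum_m\ \cdots\otimes k_i\otimes k_i\otimes \underset{m}{e_i}\otimes1\otimes1\otimes\cdots,\qquad 0\le i\le r. \tag{2.2}$$

On a finite interval, $Q_i$ is the action of $e_i$ on the tensor product.

Let $J$ be a local field of weight zero. As in [2, 3], the functional $\sum_mT^mJ$ is an IM if

$$[Q_i,J]=\psi_i-T\psi_i$$

for some local fields $\psi_i$ of weight $\alpha_i$. Densities are taken modulo constants and total differences.

Suppose that $J$ lives on the sites $1,\dots,n+1$. Then so does $[Q_i,J]$. If $\psi_i$ lives on sites $\ge a$ with $a\le0$, then $\psi_i=[Q_i,J]+T\psi_i$ lives on sites $\ge a+1$. The same reasoning applies at the right end, so $\psi_i$ lives on $1,\dots,n$. Thus $IM_n$ is the space of operators $J$ on $W^{\otimes(n+1)}$ satisfying

$$[Q_i,J]=\psi_i\otimes1-k_i\otimes\psi_i, \tag{2.3}$$

modulo the operators $g\otimes1-1\otimes g+\mathrm{const}$ with $g$ of weight zero.

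We need one elementary remark. Let $s$ be an operator of nonzero weight on $W^{\otimes n}$, and let $k$ be a product of the $k_i$. Then

$$s\otimes1=k\otimes s\quad\Longrightarrow\quad s=0. \tag{2.4}$$

Indeed, the vacuum expectation in the last factor gives $s=k\otimes s'$, and $s'$ obeys the same equation on one site fewer. After $n$ steps $s$ is proportional to $k^{\otimes n}$, which has weight zero. In particular, $J$ determines the $\psi_i$.

## 3. Integrals of motion and deformations

### 3.1 A deformation is determined by its vacuum

Let $A$ be a finite-dimensional commutative local algebra and let $V=L(\Phi)$. A *deformation* of $V$ over $A$ is an $A$-linear action of $U$ on $V\otimes A$, with the $k_i$ unchanged, which reduces to $V$ modulo the maximal ideal. The top weight space is $Av$, so $\phi_i(z)v=\Phi_i^A(z)v$ for some $\Phi^A_i\in A[[z]]$.

Let $v^*$ be the projection onto $Av\simeq A$, and put $\omega(u)=v^*(uv)$. By the triangular decomposition, $\omega(u)$ is a universal polynomial in the coefficients of $\Phi^A$.

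Since $V$ is simple, the vectors $uv$ span each of its weight spaces, and the forms $v^*u'$ span the dual spaces. By Nakayama's lemma the same holds over $A$. Hence the deformed module is

$$(U\otimes A)\big/\{u:\ \omega(u'u)=0\ \text{ for all } u'\}. \tag{3.1}$$

Therefore *two deformations with the same $\Phi^A$ are related by a unique isomorphism fixing $v$.* This isomorphism preserves weights and reduces to the identity of $V$.

Now take $A=\mathbf C[\varepsilon]/\varepsilon^2$. A deformation is then a set of operators $Q_i+\varepsilon\psi_i$ obeying the Serre relations. It is trivial if $\psi_i=[Q_i,g]$ with $g$ of weight zero. Let $H^1(V)$ be the space of deformations modulo trivial ones, and write

$$\Phi^A_i(z)=\Phi_i(z)\big(1+\varepsilon\lambda_i(z)\big).$$

We call $\lambda=(\lambda_1,\dots,\lambda_r)$ the *label* of the deformation. It depends linearly on $\psi$, and by the above it is injective on $H^1(V)$.

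### 3.2 The Space of Integrals of Motion

Let $V=W^{\otimes n}$. Let $V_\psi$ be the space $V\otimes\mathbf C[\varepsilon]/\varepsilon^2$ with the operators $Q_i+\varepsilon\psi_i$, where the Serre relations are not yet assumed. Tensor products are still defined by the formula for $\Delta e_i$. Equation (2.3) says precisely that

$$1+\varepsilon J:\quad V_\psi\otimes W\longrightarrow W\otimes V_\psi \tag{3.2}$$

intertwines the $e_i$.

*An integral gives a deformation.* Let $\Sigma$ be the Serre polynomial of weight $\beta=(1-a_{ij})\alpha_i+\alpha_j$. In the algebra without Serre relations one has the standard identity [16]

$$\Delta\Sigma=\Sigma\otimes1+k\otimes\Sigma,\qquad k=k_i^{1-a_{ij}}k_j .$$

The element $\Sigma$ acts as zero on $W$ and as $\varepsilon s$ on $V_\psi$, for some $s$ of weight $\beta$. So (3.2) gives $s\otimes1=k\otimes s$.

The weight $\beta$ is nonzero: $\alpha_i$ and $\alpha_j$ are linearly independent unless $\mathfrak g=sl_2$, and in that case $\beta=2\alpha_i$. By (2.4), $s=0$. Trivial densities give $\psi_i=[Q_i,g]$, so we obtain a map $IM_n\to H^1(V)$.

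*The map is injective.* If $\psi_i=[Q_i,g]$, then $J-g\otimes1+1\otimes g$ commutes with $U$ on the simple module $W^{\otimes(n+1)}$. It is therefore a constant.

*The map is surjective.* Let $V_\psi$ be a deformation. Both sides of (3.2) are deformations of $W^{\otimes(n+1)}$, and by (b) both have vacuum eigenvalues $\Psi_i^{n+1}(1+\varepsilon\lambda_i)$. Sec. 3.1 provides an isomorphism $1+\varepsilon J$ between them, and this $J$ solves (2.3).

We have proved that

$$IM_n\simeq H^1(W^{\otimes n}). \tag{3.3}$$

Replacing $J$ by $J\otimes1$ replaces $V_\psi$ by $V_\psi\otimes W$ and preserves the label. Thus $IM_n\subset IM_{n+1}$, and every integral is determined by its label.

### 3.3 Commutativity

We use the familiar principle that uniqueness of intertwiners implies the Yang-Baxter equation.

Take two densities $J,J'$ with the same $n$, and subtract constants so that both annihilate the vacuum. Write $J_a=T^{a-1}J$ and $J'_a=T^{a-1}J'$. Let $X$ and $Y$ be the corresponding deformations of $W^{\otimes n}$, with independent parameters $\varepsilon,\eta$, where $\varepsilon^2=\eta^2=0$.

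By Sec. 3.1 there is a unique isomorphism $X\otimes Y\to Y\otimes X$ fixing the vacuum,

$$\Omega=1+\varepsilon\rho+\eta\rho'+\varepsilon\eta\,g .$$

At $\eta=0$ it carries $X$ to the right through $n$ copies of $W$. At $\varepsilon=0$ it carries $Y$ to the left through $n$ copies. Hence

$$\rho=J_1+\dots+J_n,\qquad \rho'=-J'_1-\dots-J'_n .$$

The two ways of passing from $X\otimes Y\otimes W$ to $W\otimes Y\otimes X$ both fix the vacuum, so they coincide:

$$(T\Omega)(1+\varepsilon J_1)(1+\eta J'_{n+1})=(1+\eta J'_1)(1+\varepsilon J_{n+1})\,\Omega .$$

The coefficient of $\varepsilon\eta$ gives

$$g-Tg=\sum_{a=1}^{n+1}J_aJ'_{n+1}+\sum_{b=1}^{n}J_{n+1}J'_b-\sum_{b=2}^{n+1}J'_bJ_1-\sum_{a=1}^{n+1}J'_1J_a .$$

Up to shifts of individual terms, the right side is $\sum_{|m|\le n}[J_0,J'_m]$. This is the density of the commutator of the two functionals, and we have shown it to be a total difference. So *all the integrals of motion commute*, which completes the proof of (1.1).

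## 4. Calculation of the deformations

Throughout this section $V=W^{\otimes n}$ and $\Phi=\Psi^n$. Write $\Phi_i=P_i/R_i$ in lowest terms, with $P_i(0)=R_i(0)=1$. Let $d_i$ be the degree of the rational function $\Psi_i$, so that $\max(\deg P_i,\deg R_i)=nd_i$.

### 4.1 Upper bound

Consider a deformation over $A=\mathbf C[\varepsilon]/\varepsilon^2$. Its space of weight $-\alpha_i$ is spanned by the vectors $F_{i,l}v$, $l\ge1$. By (3.1), a vector of this space vanishes exactly when all the $E_{i,m}$ annihilate it. By (2.1),

$$(q_i-q_i^{-1})E_{i,m}F_{i,l}v=\Phi^A_{i,m+l}\,v .$$

Let $R=1+r_1z+\dots+r_dz^d$. It follows that

$$F_{i,l}v+r_1F_{i,l-1}v+\dots+r_dF_{i,l-d}v=0 \tag{4.1}$$

holds for $l=d+1$ if and only if $R\Phi_i^A$ is a polynomial of degree at most $d$. In that case it holds for all $l>d$.

In the undeformed module the least such $d$ is $nd_i$, so $F_{i,1}v,\dots,F_{i,nd_i}v$ form a basis. They remain a basis after deformation. Hence (4.1) holds over $A$ with $d=nd_i$, that is,

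$$\Phi^A_i=P^A_i/R^A_i,\qquad \deg P^A_i,\ \deg R^A_i\le nd_i,\qquad P_i^A(0)=R_i^A(0)=1. \tag{4.2}$$

By coprimality these polynomials reduce to $P_i$ and $R_i$ at $\varepsilon=0$. Consequently

$$\lambda_i=\frac{\delta P_i}{P_i}-\frac{\delta R_i}{R_i}=\frac{z\,p_i(z)}{P_i(z)R_i(z)},\qquad \deg p_i<2nd_i. \tag{4.3}$$

Coprimality also shows that $(\delta P_i,\delta R_i)\mapsto p_i$ is injective. Both spaces have dimension $2nd_i$, so this map is bijective.

### 4.2 Construction of deformations

By (3.1), $\dim L(\Phi)_\mu$ is the rank of the matrix $\omega(u'u)$, where $u\in U_\mu$ and $u'\in U_{-\mu}$. Suppose that the Taylor coefficients of a family $\Phi(b)$ are polynomial in $b\in\mathbf C^p$. Then each condition $\dim L(\Phi(b))_\mu\le d$ is Zariski closed.

Assume further that $\Phi(b_0)=\Psi^n$ and that, coefficientwise,

$$\operatorname{ch}L(\Phi(b))\le\operatorname{ch}V\quad\text{for all }b. \tag{4.4}$$

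*Then the derivative of $\ln\Phi(b)$ at $b_0$, in any direction, is the label of a deformation.*

To see this, form the module (3.1) over the local ring $\mathcal O$ of the point $b_0$. Fix $\mu$ and put $d=\dim V_\mu$. The matrix $\omega(u'u)$ has a $d\times d$ minor that is invertible in $\mathcal O$. By (4.4), all its larger minors vanish identically. By Cramer's rule, the $d$ columns through this minor form a basis of the $\mathcal O$-span of all the columns.

This span is the weight space $\mu$ of our module. So every weight space is free, and the module reduces to $V$ at $b_0$. A tangent vector is a homomorphism $\mathcal O\to\mathbf C[\varepsilon]/\varepsilon^2$, and base change along it gives the deformation.

As a first example take $\Phi(z)=\prod_{m=1}^n\Psi(u_mz)$, with the elementary symmetric functions of the $u_m$ as parameters. Rescaling $z$ does not change a character, so (4.4) follows from (c).

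Near $u_m=1$, the first $n$ power sums of the $\ln u_m$ are coordinates, and the higher power sums vanish to second order. We obtain the labels $(z\partial_z)^k\ln\Psi$ for $k=1,\dots,n$. They are independent, since their poles have different orders. Together with (4.3), this gives for every site

$$n\le\dim IM_n\le2n\,(d_1+\dots+d_r). \tag{4.5}$$

### 4.3 Prefundamental chains

Let $W$ be a tensor product of prefundamental modules of one kind, $d_i$ of them belonging to the node $i$. By (d) it is a site, and $\operatorname{ch}V=\prod_i\chi_i^{nd_i}$.

For any $k_0$, the points $(a,aq_i^{-2k})$ with $a\neq0$ and $k\ge k_0$ are Zariski dense in $\mathbf C^2$. So (d) implies that $\operatorname{ch}L_i(a,b)\le\chi_i$ for all $a,b$.

Now let $\Phi_i$ run over all ratios of polynomials of degree at most $nd_i$ with constant term $1$. Each ratio is a product of $nd_i$ factors $(1-bz)/(1-az)$, so (4.4) follows from (c). Thus *for any simple $\mathfrak g$, the labels of a prefundamental chain are exactly the functions (4.3), and*

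$$\dim IM_n=2n\,(d_1+\dots+d_r). \tag{4.6}$$

## 5. Perturbed lattice WZW model

### 5.1 The $sl_2$ case

The model of [3] has Hamiltonian $Q_1+Q_0$, where $Q_1=\sum x_m$ and $Q_0=\sum y_m$. For $l<m$ its brackets are

$$\begin{gathered}\{x_l,x_m\}=x_lx_m,\quad\{y_l,y_m\}=y_ly_m,\quad\{x_l,y_m\}=-x_ly_m,\quad\{y_l,x_m\}=-y_lx_m,\\ \{x_m,y_m\}=-(1+x_my_m).\end{gathered} \tag{5.1}$$

To quantize it, take the Fock space $W$ with basis $|\nu\rangle$, $\nu\ge0$, and operators

$$x|\nu\rangle=(q^{2\nu}-1)|\nu-1\rangle,\qquad y|\nu\rangle=|\nu+1\rangle .$$

Put $e_1=x$, $e_0=y$ and $k_0=k_1^{-1}=q^{2\nu}$. Let $x_m$ and $y_m$ be the summands of (2.2). For $l<m$ they satisfy

$$\begin{gathered}x_mx_l=q^2x_lx_m,\quad y_my_l=q^2y_ly_m,\quad x_ly_m=q^2y_mx_l,\quad y_lx_m=q^2x_my_l,\\ x_my_m=q^2y_mx_m+q^2-1 .\end{gathered} \tag{5.2}$$

The limit of $[\ ,\ ]/(1-q^2)$ as $q\to1$ is (5.1).

The module $W$ is the prefundamental module written out in [14, Sec. 3.1], with $\Psi=1+cz$ and $c=q^{-1}(q-q^{-1})^2$. So Sec. 4.3 applies. *The quantum model has exactly $2n$ independent integrals with densities on $n+1$ sites. They commute, and they form two series with labels*

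$$z^k\qquad\text{and}\qquad\Big(\frac z{1+cz}\Big)^k,\qquad k=1,\dots,n. \tag{5.3}$$

Let us write out the case $n=1$. Put $u=y_1x_2$, $\tilde x=q^{-2\nu}x$ and $\tilde y=yq^{-2\nu}$. From (5.2),

$$[Q_1,u^m]=(q^{2m}-1)\,x_2(u^{m-1}-u^m),\qquad [Q_0,u^m]=(q^{2m}-1)(u^m-u^{m-1})\,y_1,$$

$$[Q_1,\tilde y_2\tilde x_1]=(q^2-1)\tilde x_1,\qquad [Q_0,\tilde y_2\tilde x_1]=(1-q^2)\tilde y_2 .$$

Consider the densities

$$J=\nu_1+\sum_{m\ge1}\frac{u^m}{1-q^{2m}},\qquad J'=\tilde y_2\tilde x_1+q^{2-2\nu_2},$$

where the series terminates on every state. Both commute with $Q_0$, while

$$[Q_1,J]=x_1-x_2,\qquad [Q_1,J']=(q^2-1)(\tilde x_1-\tilde x_2).$$

They move particles in opposite directions, so they are independent and span $IM_1$. They are hopping Hamiltonians of the two types studied by Sasamoto and Wadati [9].

### 5.2 The $sl_N$ case

The higher rank perturbation is not written out in [3], so we first define it. The Wakimoto construction uses one $\beta\gamma$ pair for each positive root. The screenings act on the corresponding Fock space as the nilpotent subalgebra acts on a generic Verma module, and the evaluation homomorphism supplies the perturbing charge $Q_0$. We therefore take $W(a)=L(\Psi)$ with

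$$\Psi_i(z)=\frac{1-qa_{i-1}z}{1-a_iz},\qquad i=1,\dots,N-1,\qquad a=(a_0,\dots,a_{N-1})\in\mathbf C^N. \tag{5.4}$$

For $N=2$, the degeneration $a_1=0$ gives the oscillator of Sec. 5.1.

*Generic $W(a)$ is a site.* Suppose that $a_0\ne0$ and $a_i=q^{2m_i+1}a_{i-1}$ with integers $m_i\ge0$. Then $W(a)$ is the finite-dimensional evaluation module with Dynkin labels $m_i$ [17]. Its tensor powers are simple, by [18, Theorems 1 and 2] and affine Schur-Weyl duality [17].

As all $m_i\to\infty$, its character tends to the Verma character $\chi=\prod_{\beta>0}(1-e^{-\beta})^{-1}$. The points with all $m_i$ large are Zariski dense, so

$$\operatorname{ch}W(a)\le\chi\quad\text{for all }a. \tag{5.5}$$

Moreover, for each $n$ and $\mu$, the dimension of $L(\Psi^n)_\mu$ equals the corresponding coefficient of $\chi^n$ on a nonempty Zariski open set. Outside a countable union of hypersurfaces, $W(a)$ is thus a site with character $\chi$. We call such $a$ *generic* if also $a_i\neq0$ and $a_i/a_j\notin q^{\mathbf Z}$ for $i\ne j$.

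*Existence.* Consider the family $\Phi_i(z)=R_{i-1}(qz)/R_i(z)$, where $R_0,\dots,R_{N-1}$ are arbitrary polynomials of degree at most $n$ with constant term $1$. Factoring them and using (c) and (5.5), we get (4.4). Sec. 4.2 gives the labels

$$\lambda_i(z)=g_{i-1}(qz)-g_i(z),\qquad g_j\in\operatorname{span}\Big\{\Big(\frac z{1-a_jz}\Big)^k:\ 1\le k\le n\Big\}. \tag{5.6}$$

The two terms of $\lambda_i$ have different poles, so these labels form a space of dimension $Nn$.

*Completeness.* There are no other labels if every deformation (4.2) satisfies

$$P^A_{j}(z)=R^A_i(qz),\qquad j=i+1,\quad 1\le i\le N-2. \tag{5.7}$$

To prove (5.7), let $\mathcal V$ and $\mathcal V'$ be the spaces of weights $-\alpha_i$ and $-\alpha_i-\alpha_j$ in the deformed module. We compute $\phi_j(z)$ on $\mathcal V$ in two ways.

By (4.1), the shift $S:F_{i,l}v\mapsto F_{i,l+1}v$ is well defined, and

$$\mathcal V\simeq A[S]\big/\big(S^nR^A_i(S^{-1})\big).$$

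The only eigenvalue of $S$ is $a_i$. Exponentiating the second relation in (2.1) gives

$$\phi_j(z)\big|_{\mathcal V}=q\,\frac{P_j^A(z)}{R_j^A(z)}\cdot\frac{1-q^{-1}zS}{1-qzS}. \tag{5.8}$$

For the second computation, note that the matrix $([a_{lm}]_q)$ has determinant $[N]_q\ne0$. So some linear combination $H$ of the $h_{l,1}$ satisfies

$$[H,F_{l,m}]=\delta_{lj}F_{l,m+1}.$$

Count the eigenvalues of $H$ from its vacuum value. On the lines $W_{-\alpha_i}$ and $W_{-\alpha_j}$ they are $0$ and $a_j$.

Let $w$ span $W_{-\alpha_j}$. The $E_{i,m}$ annihilate $w$, and as in (5.8),

$$\phi_i(z)w=q\,\Psi_i(z)\,\frac{1-q^{-1}a_jz}{1-qa_jz}\,w .$$

For generic $a$ this function has degree two. By the argument of Sec. 4.1, the vectors $F_{i,l}w$ therefore span the two-dimensional space $W_{-\alpha_i-\alpha_j}$. They are obtained from $w$ by operators commuting with $H$, so $H=a_j$ on that space.

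By (b), the eigenvalues of $H$ add in tensor products. They do not change under a first order deformation, viewed as a complex vector space. So $H$ has the single eigenvalue $0$ on $\mathcal V$ and the single eigenvalue $a_j$ on $\mathcal V'$. Hence $\operatorname{ad}H$ has the single eigenvalue $a_j$ on $\operatorname{Hom}(\mathcal V,\mathcal V')$.

Since $E_{j,0}\mathcal V=0$, the first relation in (2.1) gives

$$\phi_j(z)\big|_{\mathcal V}=q+(q-q^{-1})\,E_{j,0}\;z\,(1-z\operatorname{ad}H)^{-1}\big(F_{j,1}|_{\mathcal V}\big).$$

The only possible finite pole of this function is $z=1/a_j$.

It follows that (5.8) is regular at $z=1/(qa_i)$. Both $R_j^A(z)$ and $1-q^{-1}zS$ are invertible at that point, so $P^A_j(z)(1-qzS)^{-1}$ is a polynomial. Substituting $z=(qS)^{-1}$ gives $P^A_j((qS)^{-1})=0$ on $\mathcal V$. Therefore $R^A_i(qz)$ divides $P^A_j(z)$.

The divisor has degree $n$ and an invertible leading coefficient. Also $\deg P^A_j\le n$, and both constant terms are $1$. This proves (5.7).

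Thus *for generic $a$, the integrals of the quantum $sl_N$ model are exactly those with labels (5.6). They form $N$ commuting series, and $\dim IM_n=Nn$.*

## 6. The classical Maxwell-Bloch system

In this section we return to the brackets (5.1). Let $\mathcal F_n$ be the ring of formal power series in $x_1,y_1,\dots,x_n,y_n$. It contains all functions analytic at the origin. Let $\mathcal E$ be the degree operator, with $\deg x_m=1$ and $\deg y_m=-1$.

### 6.1 The phase space as a coset

With the sums in $Q_i$ starting at site $1$, define the derivations

$$D_1=\{Q_1,\cdot\,\}+Q_1\mathcal E,\qquad D_0=\{Q_0,\cdot\,\}-Q_0\mathcal E .$$

Sites to the right of the argument drop out, so the $D_i$ preserve $\mathcal F_n$. Separating the first site, we have

$$\begin{aligned}D_1&=\mathsf d_1+2x\mathcal E'+Y_1,&\qquad \mathsf d_1&=x^2\partial_x-(1+2xy)\partial_y,\\ D_0&=\mathsf d_0-2y\mathcal E'+Y_0,&\qquad \mathsf d_0&=\partial_x+y^2\partial_y .\end{aligned} \tag{6.1}$$

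Here $Y_i$ and $\mathcal E'$ are the operators $D_i$ and $\mathcal E$ of the remaining sites.

Let $e,f,\sigma$ be the standard basis of $sl_2$, and put $t=z^{-1}$. Define

$$\mathfrak n_+=\mathbf Ce\oplus t\,sl_2[t],\qquad \mathfrak b_+=\mathbf C\sigma\oplus\mathfrak n_+,\qquad \mathfrak n_-=\mathbf Cf\oplus z\,sl_2[[z]].$$

Let $(\ )_+$ be the projection onto $\mathfrak b_+$ along $\mathfrak n_-$. Introduce the matrices

$$L_m=\begin{pmatrix}1&zy_m\\ x_m&1+z(1+x_my_m)\end{pmatrix},\qquad M=L_1\cdots L_n .$$

Matrix multiplication for $n=1$, followed by induction using (6.1), gives

$$D_1M=M(e+Q_1\sigma)-eM,\qquad D_0M=M(tf-Q_0\sigma)-tfM,$$

with $Q_i$ summed over the $n$ sites. Since $\det M=(1+z)^n$ and $M|_{z=0}$ is lower unipotent, $M^{-1}D_iM$ lies in $\mathfrak n_-$. So these formulae are the cases $\xi=e$ and $\xi=tf$ of the dressing action of $\mathfrak n_+$,

$$D_\xi M=M(M^{-1}\xi M)_+-\xi M .$$

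At the origin $M=\operatorname{diag}(1,(1+z)^n)$. There $D_\xi M$ vanishes exactly when $M^{-1}\xi M\in\mathfrak b_+$, that is, when $\xi$ belongs to

$$\mathfrak s_n=t^n\mathbf C[t]\,e\ \oplus\ t\,\mathbf C[t]\,\sigma\ \oplus\ t(1+t)^n\mathbf C[t]\,f . \tag{6.2}$$

This subalgebra has codimension $2n$ in $\mathfrak n_+$, which is the number of variables. Hence the commutators of $D_0,D_1$ span the tangent space at the origin, and $M$ is an immersion. It follows that $D_0,D_1$ generate a transitive action of $\mathfrak n_+$ with stabilizer $\mathfrak s_n$.

Thus *the formal phase space of $n$ sites is the formal coset $N_+/S_n$, where $S_n$ has Lie algebra (6.2).* The intersection of all the $\mathfrak s_n$ is $t\,\mathbf C[t]\sigma$, which corresponds to the subgroup $H_+$ of the continuous theory [4].

### 6.2 Integrals of motion

A classical IM has a density $J\in\mathcal F_{n+1}$ of degree zero with $D_iJ=\psi_i-T\psi_i$. As in Sec. 2.2, $\psi_i\in\mathcal F_n$.

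*The pair $\psi_0,\psi_1$ defines a cocycle.* Let $Y_1,Y_0$ in (6.1) be arbitrary vector fields of degrees $1,-1$ in some other variables, and put $Z_k=(\operatorname{ad}Y_1)^kY_0$. Three applications of $\operatorname{ad}D_1$ give

$$Z_0\ \mapsto\ Z_1-2xZ_0\ \mapsto\ Z_2-2xZ_1+2x^2Z_0\ \mapsto\ Z_3 .$$

The remaining term $(\operatorname{ad}D_1)^3(\mathsf d_0-2y\mathcal E')$ is a combination of $\partial_x,\partial_y,\mathcal E',Y_1$ whose coefficients are universal functions of $x,y$. They vanish, because the Serre relations hold on one and on two sites. So the Serre polynomial in the $D_i$ equals the one in the $Y_i$. The other Serre polynomial is treated in the same way, using $\mathsf d_0y=y^2$.

Now adjoin a variable $\tau$ of degree zero. A Serre polynomial in the fields $D_i+\psi_i\partial_\tau$ equals $s\,\partial_\tau$, with $\deg s=\pm2$. By the last paragraph, the same polynomial in $D_i+(T\psi_i)\partial_\tau$ equals $(Ts)\partial_\tau$.

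The change of variable $\tau\to\tau-J$ turns the first system into the second. So $s=Ts$, and therefore $s=0$. Hence $\psi$ extends to a cocycle $\xi\mapsto\psi_\xi$ of $\mathfrak n_+$, of degree zero.

*Injectivity.* If $\psi_i=D_ig$, then $J-g+Tg$ is invariant under a transitive action. It is therefore constant.

*The cohomology.* The ring $\mathcal F_n$ is coinduced from $\mathfrak s_n$ [19]. As in [2], Shapiro's lemma identifies $H^1(\mathfrak n_+,\mathcal F_n)$ with the characters of $\mathfrak s_n$, through $\xi\mapsto\psi_\xi(0)$. By (6.2), the characters of degree zero are the linear forms on

$$t\,\mathbf C[t]\,\sigma\big/\,t^{n+1}(1+t)^n\mathbf C[t]\,\sigma . \tag{6.3}$$

*Surjectivity.* Let $\psi$ be a cocycle of degree zero, and put $\psi_\sigma=0$. Under the dressing action, $\xi$ acts on the sites $2,\dots,n+1$ through $(L_1^{-1}\xi L_1)_+$. Evaluating the shifted $\psi$ on this element gives a cocycle whose values on the generators are $T\psi_i$.

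At the origin $L_1$ is diagonal, so it commutes with $t^k\sigma$. The two cocycles therefore define the same character of $\mathfrak s_{n+1}$. Hence $\psi_i-T\psi_i=D_iJ$ for some $J\in\mathcal F_{n+1}$ of degree zero.

We conclude that *the classical integrals with densities on $n+1$ sites form the space dual to (6.3), of dimension $2n$.* The two series come from Taylor expansion at $t=0$ and at $t=-1$, in parallel with (5.3). The dimension agrees with that found in [2], as anticipated in [3], and by Sec. 5.1 it is unchanged by quantization.

## 7. Concluding remarks

We have reduced the search for local integrals of motion to the deformation theory of a finite piece of the chain, where it is governed by the vacuum eigenvalues. This gave the complete spaces of quantum integrals for the $sl_2$ model, the generic $sl_N$ model and prefundamental chains of all types, together with their commutativity. In the classical $sl_2$ model the same count follows from the coset $N_+/S_n$.

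Several cases are not covered. We have not treated roots of unity or special values of the parameters (5.4). Only first cohomology was computed, so the statement of [3] about the whole cohomology ring is not proved here. The lattice affine Toda theories have no vacuum vector, and it would be interesting to find a substitute for Sec. 3.1 that applies to them.
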